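\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsfonts}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\f}{\mathbf{f}}
\newcommand{\g}{\mathbf{g}}
\newcommand{\ba}{\mathbf{a}}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\bf Angles between Eigenfunctions and the Riesz Basis Property}
\centerline{\bf for Dirac Operators with Regular Boundary Conditions}
\bigskip

\begin{quote}{\small
Short proofs are given of Makin's two theorems on the Dirac operator with a summable complex potential and boundary conditions that are regular but not strongly regular. Each theorem is read off from the kernel of a limiting $2\times2$ matrix. For periodic-type conditions the argument also shows that the root functions fail to form a basis for a generic potential.}
\end{quote}
\bigskip

In the space $\HH=L_2(0,\pi)\oplus L_2(0,\pi)$ consider the eigenvalue problem
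$$
B\y'+V\y=\lambda\y,\qquad C\y(0)+D\y(\pi)=0,\eqno(1)
$$
where
$$
B=-iJ,\qquad J=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
V=\begin{pmatrix}0&P(x)\\Q(x)&0\end{pmatrix},
$$
$P,Q\in L_1(0,\pi)$, and $C,D$ are complex $2\times2$ matrices. We identify $V$ with the pair $(P,Q)$ and put $\|V\|_1=\int_0^\pi|V|\,dx$, where $|\cdot|$ is the operator norm of a matrix.

Let $E(x,\lambda)$ be the matrix solution of the differential equation with $E(0,\lambda)=I$, and put
$$
M(\lambda)=C+DE(\pi,\lambda).
$$
As usual, the eigenvalues are the zeros of the entire function $\det M$, and the algebraic multiplicity equals the order of the zero. The eigenfunctions are $E(x,\lambda)v$ with $0\ne v\in\ker M(\lambda)$.

Let $\ba_1,\dots,\ba_4$ be the columns of the matrix $(C\ D)$, and let $A_{jk}=\det(\ba_j,\ba_k)$. Throughout, the boundary conditions are regular but not strongly regular:
$$
A_{14}A_{23}\ne0,\qquad (A_{12}+A_{34})^2+4A_{14}A_{23}=0.
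$$
They are of {\it periodic type} [5] if, in addition, $A_{13}=A_{24}=0$ and $A_{12}=A_{34}$. Put $z=(A_{12}+A_{34})/(2A_{23})\ne0$ and fix $\tau$ with $e^{i\pi\tau}=z$. For $V=0$ the characteristic determinant is
$$
\det(C+De^{i\pi\lambda J})=-A_{23}e^{-i\pi\lambda}(e^{i\pi\lambda}-z)^2,\eqno(2)
$$
which has double zeros at the points $\mu_n=\tau+2n$, $n\in\mathbb Z$.

For every potential the root functions form a Riesz basis with parentheses. This is due to Savchuk and Shkalikov [2]; see also [3, 4], and [5] for $L_2$ potentials. The precise statement is as follows.

\medskip
{\bf Proposition.} {\it There is $N$ such that, for $|n|>N$, the disk $|\lambda-\mu_n|<1/2$ contains exactly two eigenvalues $\lambda_{n,1},\lambda_{n,2}$, counted with multiplicity, and $\lambda_{n,j}-\mu_n\to0$. Only finitely many eigenvalues lie outside these disks. Let $\HH_n$ be the sum of the root subspaces for the $n$th disk, and $\HH_*$ the sum of the remaining root subspaces. Then the finite sums $\sum\f_k$ with $\f_k\in\HH_k$ ($k=*$ or $|k|>N$) are dense in $\HH$, and for some $c>0$ they all satisfy}
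$$
c^{-1}\sum\|\f_k\|^2\le\Bigl\|\sum\f_k\Bigr\|^2\le c\sum\|\f_k\|^2.\eqno(3)
$$

Starting from this fact, Makin [1] asked when the parentheses can be removed and proved Theorems 1 and 2 below. His proof of the first rests on estimates of the entries of the Green function and of its residues. His proof of the second uses the adjoint problem, two successive basis criteria, Marchenko's expansions of solutions, and a potential built from a lacunary series. We need none of these. One integration by parts gives all the asymptotics, and the rest concerns the initial vectors of eigenfunctions. The Proposition, which [1] quotes, is reproved at the end for completeness; a reader who accepts it may skip that part.

\medskip
A {\it root function system} is a union of bases of all the root subspaces. As in [1], when we assert the Riesz basis property, each of these bases is taken orthonormal. Our negative assertions hold for every choice and ordering.

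Let $T=\{n:|n|>N,\ \lambda_{n,1}\ne\lambda_{n,2}\}$. The spectrum is {\it asymptotically multiple} if $T$ is finite. For nonzero $\f,\g\in\HH$ put
$$
\angle(\f,\g)=\arccos\frac{|\langle\f,\g\rangle|}{\|\f\|\,\|\g\|}.
$$
For $n\in T$ let $\y_{n,j}$ be an eigenfunction for the simple eigenvalue $\lambda_{n,j}$, and put $\theta_n=\angle(\y_{n,1},\y_{n,2})>0$. Finally, let $G_\varepsilon$ be the set of potentials for which (1) has two distinct simple eigenvalues whose eigenfunctions make an angle less than $\varepsilon$.

The following reduction to angles is well known. In [6] it is credited to Shkalikov; see also [7].

\medskip
{\bf Lemma 1.} {\it (a) If the angles $\theta_n$, $n\in T$, are bounded away from zero, in particular if $T$ is finite, then the root function system is a Riesz basis.

(b) If $V\in G_\varepsilon$ for every $\varepsilon>0$, then no root function system is a basis.}

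\medskip
Proof. (a) The chosen basis of $\HH_n$ is orthonormal for $n\notin T$. For $n\in T$ its Gram matrix has the eigenvalues $1\pm\cos\theta_n$. Hence the squared norm of $\f_n\in\HH_n$ is comparable, uniformly in $n$, to the sum of the squared moduli of its coordinates. Since $\dim\HH_*<\infty$, the claim follows from the Proposition.

(b) The coordinate projections of a basis have norms bounded by a constant $c$. So any two distinct elements satisfy $\|\f\|\le c\|\f-\alpha\g\|$ for all $\alpha\in\mathbb C$, that is, $\sin\angle(\f,\g)\ge1/c$. But every root function system contains an eigenfunction for each simple eigenvalue. $\square$

\medskip
Write $E(x,\lambda)=e^{i\lambda xJ}Y(x,\lambda)$. Since $VJ=-JV$, we have
$$
Y'=-iJWY,\qquad Y(0,\lambda)=I,\qquad\text{where } W=e^{-2i\lambda xJ}V.\eqno(4)
$$
In a strip $|\mathrm{Im}\,\lambda|\le h$ we have $|W|\le e^{2\pi h}|V|$. By Gronwall's inequality, the solutions $Y,\tilde Y$ for two potentials $V,\tilde V$ therefore satisfy
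$$
|Y(x,\lambda)|\le c,\qquad|Y(x,\lambda)-\tilde Y(x,\lambda)|\le c\|V-\tilde V\|_1,\eqno(5)
$$
where $c$ depends only on $h$ and on a bound for $\|V\|_1$ and $\|\tilde V\|_1$.

\medskip
{\bf Lemma 2.} {\it Let $\lambda\to\infty$ in a strip $|\mathrm{Im}\,\lambda|\le h$. Then $Y(x,\lambda)\to I$ uniformly in $x$. If moreover $V\in C^2[0,\pi]$ and $V(\pi)=0$, then}
$$
2\lambda\,(Y(\pi,\lambda)-I)\to-V(0)-i\kappa J,\qquad \kappa=\int_0^\pi PQ\,dx.\eqno(6)
$$

Proof. Let first $V\in C^2[0,\pi]$. Differentiating $WY$ and using (4), $WJ=-JW$ and $W^2=PQ\,I$, we find
$$
(WY)'=2\lambda Y'+(e^{-2i\lambda xJ}V'+iPQJ)Y.
$$
Therefore
$$
2\lambda\,(Y(x,\lambda)-I)=(WY)(x,\lambda)-V(0)-\int_0^x(e^{-2i\lambda sJ}V'+iPQJ)Y\,ds.\eqno(7)
$$
The right side is bounded, so $Y=I+O(1/\lambda)$ uniformly in $x$. By (5) and the density of smooth functions in $L_1$, we get $Y\to I$ for every summable $V$.

To obtain (6), put $x=\pi$ in (7) and substitute $Y=I+O(1/\lambda)$ in the integral. The term $\int_0^\pi e^{-2i\lambda sJ}V'\,ds$ is $O(1/\lambda)$ because $V'\in C^1[0,\pi]$. $\square$

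\medskip
For nonzero $v_1,v_2\in\mathbb C^2$ put
$$
\varphi(v_1,v_2)=\angle(e^{i\tau xJ}v_1,\,e^{i\tau xJ}v_2).
$$
This function is continuous and independent of $V$. It vanishes exactly when $v_1$ and $v_2$ are proportional. Along any sequence of $n\in T$ with $|n|\to\infty$,
$$
\y_{n,j}(0)\to v_j\ne0\quad(j=1,2)\qquad\text{implies}\qquad\theta_n\to\varphi(v_1,v_2).\eqno(8)
$$
Indeed, multiplication by $e^{-2inxJ}$ is unitary in $\HH$, and by Lemma 2
$$
e^{-2inxJ}\y_{n,j}(x)=e^{i(\lambda_{n,j}-2n)xJ}\,Y(x,\lambda_{n,j})\,\y_{n,j}(0)\to e^{i\tau xJ}v_j
$$
uniformly in $x$.

\medskip
{\bf Theorem 1} [1]. {\it Let the boundary conditions not be of periodic type. Then asymptotic multiplicity of the spectrum is necessary and sufficient for the root function system of (1) to be a Riesz basis in $\HH$. When it fails, the system is not even a basis.}

\medskip
Proof. If $T$ is finite, apply Lemma 1(a). Let $T$ be infinite. By Lemma 2,
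$$
M(\lambda_{n,j})\to M_0=C+De^{i\pi\tau J}=(\ba_1+z\ba_3,\ \ \ba_2+z^{-1}\ba_4).
$$
We have $M_0\ne0$. Otherwise $\ba_1=-z\ba_3$ and $\ba_2=-z^{-1}\ba_4$, which gives $A_{13}=A_{24}=0$ and $A_{12}=A_{34}$.

Normalize the vectors $\y_{n,j}(0)\in\ker M(\lambda_{n,j})$ to unit length, and pass to a subsequence along which they converge to $v_j$, $j=1,2$. Both limits lie in the kernel of the nonzero $2\times2$ matrix $M_0$, so they are proportional. By (8), $\theta_n\to0$ along the subsequence, and Lemma 1(b) applies. $\square$

\medskip
Remark. For certain Sturm--Liouville problems, Nur and Veliev [8] deduced such a collapse of angles from explicit asymptotic formulas for the eigenvalues and eigenfunctions.

\medskip
We turn to conditions of periodic type. They can be written [5] as $y_1(0)+ay_1(\pi)=0$, $ay_2(0)+y_2(\pi)=0$ with $a\ne0$. Here $z=-1/a$, so they take the form
$$
\y(\pi)=e^{i\pi\tau J}\y(0).\eqno(9)
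$$
For periodic and antiperiodic problems with $L_2$ potentials, basis criteria were found by Djakov and Mityagin [7]. Smooth potentials with unequal end values are a known source of Riesz bases: see [6, 9] for the Sturm--Liouville operator and [1] for the Dirac operator. We shall obtain the failure of the basis property from the same potentials.

For $t>0$ let
$$
S_t=\{V\in C^2[0,\pi]:\ P(0)=1,\ \ Q(0)=t^2,\ \ P(\pi)=Q(\pi)=0\}.
$$
Each $S_t$ is dense in $L_1(0,\pi)\oplus L_1(0,\pi)$, since the end values of a smooth function can be prescribed by a change of arbitrarily small $L_1$ norm. Under (9) the matrix $M_0$ vanishes, so we rescale before passing to the limit.

\medskip
{\bf Lemma 3.} {\it Let the boundary conditions be (9), and let $V\in S_t$. Then $n\in T$ for all large $|n|$, and}
$$
\theta_n\to\gamma(t):=\varphi\bigl((1,it),(1,-it)\bigr).
$$

Proof. Put $\lambda=\mu_n+(\kappa+\zeta)/(4\pi n)$. The solution $E(x,\lambda)v$ satisfies (9) if and only if $F_n(\zeta)v=0$, where
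$$
F_n(\zeta)=4n\Bigl(Y(\pi,\lambda)-e^{-i(\kappa+\zeta)J/(4n)}\Bigr).
$$
By (6), locally uniformly in $\zeta$,
$$
F_n(\zeta)\to i\zeta J-V(0)=\begin{pmatrix}i\zeta&-1\\-t^2&-i\zeta\end{pmatrix}.
$$
The limit has determinant $\zeta^2-t^2$. By Hurwitz's theorem, $\det F_n$ has zeros $\zeta_n^\pm\to\pm t$. For large $|n|$ they give two distinct eigenvalues in the $n$th disk, so $n\in T$. The first row of $F_n(\zeta_n^\pm)$ tends to $(\pm it,-1)$. Hence the kernel of this matrix is spanned by a vector tending to $(1,\pm it)$, and (8) applies. $\square$

\medskip
Let $\Psi$ be the set of pairs $(P,Q)$ for which the root function system under conditions (9) is a Riesz basis in $\HH$. The first sentence of the next theorem is Theorem 2 of [1]. The second strengthens it.

\medskip
{\bf Theorem 2.} {\it Both $\Psi$ and its complement are dense in $L_1(0,\pi)\oplus L_1(0,\pi)$. Moreover, there is a dense $G_\delta$ set of potentials for which no root function system is a basis.}

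\medskip
Proof. Since $\gamma(1)>0$, Lemmas 3 and 1(a) give $S_1\subset\Psi$. So $\Psi$ is dense.

Since $\gamma(t)\to0$ as $t\to0$, Lemma 3 gives $S_t\subset G_\varepsilon$ for small $t$. So each $G_\varepsilon$ is dense.

Each $G_\varepsilon$ is also open. Indeed, let $V_m\to V$, and let $\lambda$ be a simple eigenvalue for $V$. By (5) and Hurwitz's theorem, the problems for $V_m$ have simple eigenvalues $\lambda_m\to\lambda$. The unit initial vectors of their eigenfunctions can accumulate only on the line $\ker M(\lambda)$. So, by (5), suitable multiples of these eigenfunctions converge uniformly to an eigenfunction for $\lambda$. Applying this to the two eigenvalues in the definition of $G_\varepsilon$, we see that $V\in G_\varepsilon$ implies $V_m\in G_\varepsilon$ for large $m$.

By Baire's theorem, $\bigcap_{k\ge1}G_{1/k}$ is a dense $G_\delta$ set. Lemma 1(b) applies to each of its elements. $\square$

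\bigskip
We close with the promised proof of the background result. Its devices are classical: a Bessel-type bound for the Riesz projections, the constancy of rank in a continuous family of projections [10], and the reflection used in [5] for the free operator.

\medskip
Proof of the Proposition. Let $L_w$ be the operator of problem (1) with the potential $wV$, $|w|\le2$. These potentials form a compact set, so by (5) the convergence $Y\to I$ is uniform in $w$. Thus $M(\mu_n+\zeta)\to C+De^{i\pi(\tau+\zeta)J}$ uniformly for $|\zeta|\le1/2$, $|w|\le2$. By (2) and Hurwitz's theorem, the eigenvalues in the disks are as stated. Also, we can choose $N$ so that $M^{-1}$ is bounded on the circles $|\lambda-\mu_n|=1/2$, $|n|>N$, uniformly in $n$ and $w$. Let $\Pi_n=\Pi_n(w)$ be the Riesz projections of $L_w$ for these circles. Below, the constants $c$ are independent of $n$, $w$ and $\zeta$.

For a scalar function $g\in L_2(0,\pi)$ and $|\zeta|=1/2$, put $b_n(s)=\int_s^\pi g(x)e^{i(\mu_n+\zeta)xJ}dx$. Bessel's inequality gives $\sum_n|b_n(s)|^2\le c\|g\|^2$ for every $s$. Further,
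$$
\int_0^\pi g(x)E(x,\mu_n+\zeta)\,dx=b_n(0)+\int_0^\pi b_n(s)Y'(s,\mu_n+\zeta)\,ds,
$$
and $|Y'|\le c|V(s)|$ by (4) and (5). By Minkowski's inequality,
$$
\sum_n\Bigl|\int_0^\pi g(x)E(x,\mu_n+\zeta)\,dx\Bigr|^2\le c\|g\|^2.\eqno(10)
$$
The same bound holds for $E^{-1}$: since $\det E=1$, its entries are those of $E$ up to order and sign. Variation of constants gives
$$
(L_w-\lambda)^{-1}\f=E(x,\lambda)\Bigl(\int_0^xE^{-1}B^{-1}\f\,ds-M(\lambda)^{-1}DE(\pi,\lambda)\int_0^\pi E^{-1}B^{-1}\f\,ds\Bigr).
$$
The first term is entire in $\lambda$ and does not contribute to $\Pi_n$. Pair the second term with $\g$, sum the moduli over $\lambda=\mu_n+\zeta$ using (10) and the Cauchy--Schwarz inequality, and integrate over $|\zeta|=1/2$. This gives
$$
\sum_{|n|>N}|\langle\Pi_n\f,\g\rangle|\le c\|\f\|\,\|\g\|.
$$

Hence all finite sums $\sum\pm\Pi_n$ have norm at most $c$. Averaging $\|\sum\pm\Pi_n\f\|^2$ over the signs gives $\sum\|\Pi_n\f\|^2\le c^2\|\f\|^2$. For $\f_n$ in the range of $\Pi_n$, the operator $\sum\pm\Pi_n$ interchanges $\sum\f_n$ and $\sum\pm\f_n$. The same averaging then gives (3) for these ranges. It follows that $\sum\Pi_n$ converges strongly, and
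$$
R(w)=I-\sum_{|n|>N}\Pi_n(w)
$$
is a bounded projection commuting with the resolvent. The partial sums are holomorphic and uniformly bounded in $|w|<2$. By Cauchy's estimate they are uniformly Lipschitz in norm on $[0,1]$, and so is their strong limit. Projections at distance less than $1$ have equal rank. Therefore $R(1)$ and $R(0)$ have the same rank.

For $w=0$, the substitution $\mathbf u(x)=(y_1(x),y_2(\pi-x))$ turns (1) into
$$
-i\mathbf u'=\lambda\mathbf u,\qquad \mathbf u(\pi)=Z\mathbf u(0),\qquad Z=-(\ba_3,\ba_2)^{-1}(\ba_1,\ba_4).
$$
The matrix $Z$ is invertible, and by (2) its only eigenvalue is $z$. So $Z=e^{i\pi K}$, where the only eigenvalue of $K$ is $\tau$. Multiplication of $\mathbf u$ by $e^{-ixK}$ now makes $L_0$ similar to $-i\,d/dx+K$ with periodic conditions. This operator is the orthogonal sum of the matrices $2nI+K$, $n\in\mathbb Z$. Hence $R(0)$ has rank $4N+2$.

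Thus the range of $R(1)$ is finite-dimensional. It is invariant under the resolvent, so it is spanned by root functions. Being the common kernel of the $\Pi_n(1)$, it equals $\HH_*$. The expansion $\f=R(1)\f+\sum\Pi_n(1)\f$ proves density, and the boundedness of $R(1)$ extends (3) to sums that include a term from $\HH_*$. $\square$

\bigskip
\centerline{REFERENCES}
\medskip

\begin{itemize}
\item[1.] A. Makin. On Convergence of Spectral Expansions of Dirac Operators with Regular Boundary Conditions. 2019. arXiv:1902.02952.

\item[2.] A.M. Savchuk, A.A. Shkalikov. The Dirac operator with complex-valued summable potential. Math. Notes. 2014. V. 96. No. 5. P. 777--810.

\item[3.] A.M. Savchuk, I.V. Sadovnichaya. Riesz basicity with parentheses for Dirac system with summable potential. Sovrem. Mat. Fundam. Napravl. 2015. V. 58. P. 128--152. arXiv:1502.01481.

\item[4.] A.A. Lunyov, M.M. Malamud. On the Riesz basis property of root vectors system for $2\times2$ Dirac type operators. J. Math. Anal. Appl. 2016. V. 441. No. 1. P. 57--103.

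\item[5.] P. Djakov, B. Mityagin. Unconditional convergence of spectral decompositions of 1D Dirac operators with regular boundary conditions. Indiana Univ. Math. J. 2012. V. 61. No. 1. P. 359--398.

\item[6.] A.A. Shkalikov, O.A. Veliev. On the Riesz basis property of the eigen- and associated functions of periodic and antiperiodic Sturm--Liouville problems. Math. Notes. 2009. V. 85. No. 5. P. 647--660.

\item[7.] P. Djakov, B. Mityagin. Criteria for existence of Riesz bases consisting of root functions of Hill and 1D Dirac operators. J. Funct. Anal. 2012. V. 263. No. 8. P. 2300--2332.

\item[8.] C. Nur, O.A. Veliev. On the basis property of the root functions of Sturm--Liouville operators with general regular boundary conditions. 2013. arXiv:1306.1505.

\item[9.] N.B. Kerimov, Kh.R. Mamedov. On the Riesz basis property of the root functions in certain regular boundary value problems. Math. Notes. 1998. V. 64. No. 4. P. 483--487.

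\item[10.] T. Kato. Perturbation Theory for Linear Operators. (Springer, Berlin, 1966).
\end{itemize}

\end{document}
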